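# A short proof of the Oyman–Paulraj power–bandwidth theorem for dense relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oyman and Paulraj determined the tradeoff between energy per bit and spectral efficiency in large two-hop networks with matched-filter (MF), zero-forcing (ZF) and linear MMSE (L-MMSE) relays. We give a short, self-contained proof of their main theorem. At low SNR, a sign symmetry and two applications of Jensen's inequality treat all three schemes at once. At high SNR, one perturbation argument treats ZF and L-MMSE, and one phase rotation gives the MF ceiling.

## 1. Previous work and what is new

The theorem and all its constants are due to Oyman and Paulraj [1, Theorem 2]. I know of no later proof of it.

Their argument derives the received signals for ZF and MF separately. It then approximates each signal-to-interference-plus-noise ratio (SIR) in two regimes and applies the law of large numbers. It leaves three points unproved:

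- The L-MMSE results are inferred from the limiting form of the filter.
- Limits are passed through the expectation defining the rate without justification.
- The MF argument at high SNR is explicitly non-rigorous, and the log K growth in the number K of relays is quoted from earlier work.

Several results cover related models. Bölcskei, Nabar, Oyman and Paulraj [2] proved logarithmic capacity scaling at fixed SNR for matched filtering with relay partitioning. Dana and Hassibi [3] and Morgenshtern and Bölcskei [5] obtained lower bounds from Médard's inequality [4]. The matching upper bounds in [5], where the number of users also grows, use a large-deviations analysis of the SIR. Wang et al. [6] treat other relay filters, again scheme by scheme.

**The new contribution is the proof.** It is simpler in three ways.

1. **One lemma replaces the separate low-SNR analyses.** The rate lies between two bounds that depend on the filters only through one mean gain. The bounds meet at low SNR, so no limit theorem for the SIR is needed there.
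2. **ZF and L-MMSE have a single high-SNR proof.** The explicit finite-SNR expressions of [1], such as its (14) and (21), are never needed.
3. **The MF ceiling is proved directly.** A phase rotation isolates a conditionally Gaussian part of the interference. No capacity-scaling theorem or large-deviations estimate is used.

The proof also closes the three gaps above. It uses only linear algebra, the Jensen and Cauchy–Schwarz inequalities, the i.i.d. strong law, and the basic convergence theorems for integrals. The lower bound in our lemma is a form of Médard's bound, and we reprove it.

## 2. Model and theorem

We use the model of [1], with noise power normalised to 1. There are $L$ source–destination pairs with $M$ antennas per terminal, hence $D=LM$ streams. There are $K$ relays with $N$ antennas each. Both $D$ and $N$ are fixed. We usually omit the relay index $k$.

**Channels.** A relay receives $r=\sqrt p\,Hx+n$ and has forward channel $G$, where $H\in\mathbb C^{N\times D}$ and $G\in\mathbb C^{D\times N}$. The symbols $x_j$ and all noise entries are independent $\mathcal{CN}(0,1)$. Column $j$ of $H$ and row $j$ of $G$ are
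$$h_j=\sqrt{E_j}\,h_j^0,\qquad g_j=\sqrt{F_j}\,g_j^0 .$$
The fading vectors $h_j^0,g_j^0$ are independent, with i.i.d. $\mathcal{CN}(0,1)$ entries. The path gains $(E_j,F_j)$ are those of the pair that owns stream $j$. They are positive, bounded above, independent of the fading, and i.i.d. over relays and pairs.

**Notation.**

- $\|\cdot\|$ is the root mean square over symbols and noise, with all channels fixed.
- $\mathbb E$ averages over the fading, with the path gains fixed. $\mathbb E_{\rm all}$ also averages over the path gains.
- $|\cdot|$ is the Euclidean or operator norm, and $H^+$ is the pseudoinverse.

**Relays.** With relay power budget $q$, the filters are as follows.

| Scheme | $U$ | $V$ |
|---|---|---|
| MF | $H^*$ | $G^*$ |
| ZF ($N\ge D$) | $H^+$ | $G^+$ |
| L-MMSE | $(p^{-1}I+H^*H)^{-1}H^*$ | $G^*(Nq^{-1}I+GG^*)^{-1}$ |

Let $u_j$ be row $j$ of $U$ and $v_j$ be column $j$ of $V$, both scaled to unit length. The relay sends $(\sqrt q/D)\sum_jv_j\hat s_j$, where
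$$\hat s_j=u_jr/\sigma_j,\qquad \sigma_j=\|u_jr\|=\sqrt{1+p|u_jH|^2}.$$
After scaling by $D/\sqrt q$, the destination antenna of stream $i$, with noise $z$, observes
$$y=\sum_{k=1}^K y_k+\frac D{\sqrt q}\,z,\qquad y_k=\sum_{j=1}^D(g_iv_j)\,\hat s_j .$$

**Rate.** Let $T_m$ be the coefficient of $x_m$ in $y$. Put $T=T_i$, $Z=\|y-Tx_i\|^2$ and $\mathrm{SIR}_i=|T|^2/Z$. The network SNR is $\rho=(Dp+Kq)/2$. The sources get a share $\theta\in(0,1)$ of the power:
$$Dp=2\theta\rho,\qquad Kq=2(1-\theta)\rho .$$
The spectral efficiency and the energy per bit are
$$C=C_K(\rho)=\frac12\sum_{i=1}^D\mathbb E\log_2(1+\mathrm{SIR}_i),\qquad \frac{E_b}{N_0}=\frac\rho C .$$
As in [1], the high-SNR parameters are
$$S_\infty=\lim_{\rho\to\infty}\frac{C}{\log_2(E_b/N_0)},\qquad \Big(\frac{E_b}{N_0}\Big)_{\rm imp}=\lim_{\rho\to\infty}\rho\,2^{-C/S_\infty}.$$

Finally, let $(E,F)$ be one pair of path gains. Let $X,Y$ be Gamma variables of shape $\nu$ and scale 1, independent of each other and of $(E,F)$. Put
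$$\Theta_1=\mathbb E_{\rm all}\sqrt{EFXY},\qquad \Theta_2=\mathbb E_{\rm all}\frac{FX}{EY},\qquad \Theta_3=\mathbb E_{\rm all}\sqrt{FX}.$$

**Theorem.** *The following hold for almost every realisation of the path gains.*

**(a) Low SNR.** *Take $\nu=N$ for MF and L-MMSE, and $\nu=N-D+1$ for ZF. The asymptotically best split is $\theta=1/2$. With this split, as $K\to\infty$ and $\rho\to0$ in any manner,*
$$\frac{E_b}{N_0}=(1+o(1))\sqrt{\frac{D^3}{\Theta_1^2K}\,\frac{2^{2C/D}-1}{C^2}} .\tag{1}$$
*In particular, (1) gives the least energy per bit at each fixed $C>0$, with error $o(K^{-1/2})$. Moreover,*
$$\min_{\rho>0}\frac{E_b}{N_0}=\sqrt{\frac{(2.967\ldots)D}{\Theta_1^2K}}+o(K^{-1/2}),\tag{2}$$
*and the minimising spectral efficiency tends to $C^*=(1.149\ldots)D$.*

**(b) High SNR, ZF and L-MMSE.** *Let $N\ge D$ and $\nu=N-D+1$, and fix $\theta$. For each $K$ there is $I_K\in(0,\infty)$ such that*
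$$\frac{E_b}{N_0}=(I_K+o(1))\,\frac{2^{2C/D}}{C}\qquad(\rho\to\infty).\tag{3}$$
*Thus $S_\infty=D/2$ and $(E_b/N_0)_{\rm imp}=I_K$. Furthermore,*
$$\lim_{K\to\infty}KI_K=\frac D{2\Theta_3^2}\Big(\frac{\Theta_2}\theta+\frac D{1-\theta}\Big).\tag{4}$$
*If $\Theta_2<\infty$, the best split is $\theta=\sqrt{\Theta_2}/(\sqrt{\Theta_2}+\sqrt D)$, which gives*
$$I_K=\frac D{2K\Theta_3^2}\big(\sqrt{\Theta_2}+\sqrt D\big)^2+o(1/K).\tag{5}$$

**(c) High SNR, MF.** *Let $D\ge2$ and fix $\theta$. As $\rho\to\infty$, $C_K(\rho)$ converges to a finite limit, so $S_\infty=0$. This limit is $\frac D2\log_2K+O(1)$ as $K\to\infty$.*

**Relation to the statement in [1].** Our (1) and (2) are its (7) and (8). Our (3) and (5) are its (9) and (10). The two optimal splits are the ones used there.

In (b), $\rho\to\infty$ comes first, as in the definitions and proof of [1]. The condition $D\ge2$ in (c) is implicit in [1] and is necessary, because MF equals ZF when $D=1$. The constant $\Theta_2$ can be infinite, and always is when $N=D$. We prove (3) and (4) in that case too.

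## 3. Elementary facts

Fix a stream $i$ and write $\mathrm{SIR}=\mathrm{SIR}_i$. The letter $c$ denotes positive constants that may change from line to line. They may depend on $D$, $N$, $\theta$ and the path gains, but not on $\rho$ or the fading. They do not depend on $K$ unless we say so.

Since $\|\hat s_j\|=1$ and $Z\ge D^2/q$,
$$\|y_k\|\le D|g_i|,\qquad |T|\le D\sum_k|g_i|,\qquad \mathrm{SIR}\le q\Big(\sum_k|g_i|\Big)^2 .\tag{6}$$

Minimising a quadratic gives the standard relation between SIR and mean square error:
$$\frac1{1+\mathrm{SIR}}=\min_{\lambda\in\mathbb C}\big(|1-\lambda T|^2+|\lambda|^2Z\big)=\min_{\lambda\in\mathbb C}\|x_i-\lambda y\|^2 .\tag{7}$$

For the ZF filters put $\alpha=g_iv_i$ and $\beta=u_ih_i$. Then $\beta$ is the distance from $h_i$ to the span of the other columns of $H$. That span is independent of $h_i^0$ and has codimension $N-D+1$. The same reasoning applies to $G$. Hence
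$$\alpha^2=F_iX,\qquad\beta^2=E_iY,\qquad\text{with }\nu=N-D+1.\tag{8}$$
Row $i$ of $H^+$ has length $1/\beta$, and column $i$ of $G^+$ has length $1/\alpha$. Note that $\mathbb EX^{-1/2}<\infty$ for every $\nu\ge1$.

Lastly, let $a_k$ be a fixed positive bounded function of the path gains of relay $k$. The strong law gives $\sum_ka_k\ge K/c$. If the variables $\xi_k>0$ depend only on the fading and are identically distributed, convexity gives, for $t>0$,
$$\mathbb E\Big(\sum_ka_k\xi_k\Big)^{-t}\le\Big(\sum_ka_k\Big)^{-t}\,\mathbb E\xi_1^{-t}\le cK^{-t}\,\mathbb E\xi_1^{-t}.\tag{9}$$

## 4. One lemma for all three schemes

Define
$$f_k=\frac{(g_iv_i)(u_ih_i)}{\sigma_i},\qquad \mu=\frac1K\sum_k\mathbb Ef_k,\qquad s=\frac{pqK^2}{D^2}=\frac{4\theta(1-\theta)K\rho^2}{D^3}.$$
In each scheme $0<f_k\le|g_i||h_i|$, so $0<\mu\le c$.

**Lemma.** *For each scheme and all $K$ and $\rho$,*
$$\log\Big(1+\frac{s\mu^2}{1+c\rho}\Big)\le\mathbb E\log(1+\mathrm{SIR})\le\log\Big(1+s\Big(\mu^2+\frac cK\Big)\Big).$$

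*Proof.* The coefficient of $x_m$ in $\hat s_j$ is $\phi_{jm}=\sqrt p\,u_jh_m/\sigma_j$, so
$$T_m=\sum_k\sum_j(g_iv_j)\,\phi_{jm}.\tag{10}$$
In the three schemes, $u_j$ is a positive multiple of
$$h_j^*,\qquad h_j^*(HH^*)^+,\qquad h_j^*(I+pHH^*)^{-1},\tag{11}$$
respectively. For $m\ne j$, replacing $h_m$ by $-h_m$ preserves $HH^*$, $u_j$ and $\sigma_j$, and it negates $\phi_{jm}$. So $\mathbb E\phi_{jm}=0$. In the same way, $\mathbb E\,g_iv_j=0$ for $j\ne i$. Since $G$ and $H$ fade independently,
$$\mathbb ET=K\sqrt p\,\mu,\qquad \mathbb ET_m=0\quad(m\ne i).$$

Variances add over the relays. Using $|\phi_{ji}|\le\sqrt p\,|h_i|$, then (6) and $Kq\le2\rho$, we get
$$\operatorname{Var}T\le cpK,\qquad \operatorname{Var}T+\mathbb EZ\le\sum_k\mathbb E\|y_k\|^2+\frac{D^2}q\le\frac{D^2}q(1+c\rho).$$

For the upper bound, $\mathbb E\,\mathrm{SIR}\le(q/D^2)\,\mathbb E|T|^2\le s(\mu^2+c/K)$. Apply Jensen's inequality.

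For the lower bound, take $\lambda$ in (7) independent of the fading:
$$\mathbb E\frac1{1+\mathrm{SIR}}\le\min_\lambda\Big(|1-\lambda\mathbb ET|^2+|\lambda|^2(\operatorname{Var}T+\mathbb EZ)\Big)\le\Big(1+\frac{s\mu^2}{1+c\rho}\Big)^{-1}.$$
Apply Jensen's inequality again. ∎

## 5. Proof of (a)

**The mean gain.** As $p,q\to0$, we have $\sigma_i\to1$. By (11) and its analogue for $v_j$, the L-MMSE directions tend to the MF directions. So $f_k$ tends to $f_k^0=|g_i||h_i|$ for MF and L-MMSE, and to $f_k^0=\alpha\beta$ for ZF. In each case $\mathbb E_{\rm all}f_k^0=\Theta_1$.

The errors $\mathbb E\sup_{p,q\le\delta}|f_k-f_k^0|$ are bounded and i.i.d. in $k$. Their mean tends to 0 with $\delta$, by dominated convergence. Apply the strong law to $\mathbb Ef_k^0$, and to these errors for $\delta=1,\frac12,\frac13,\dots$. This gives $\mu\to\Theta_1$ whenever $K\to\infty$ and $\rho\to0$.

**The tradeoff.** The two bounds of the lemma now agree for every stream, so
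$$2^{2C/D}-1=(1+o(1))\,\frac{4\theta(1-\theta)\,\Theta_1^2K\rho^2}{D^3}.\tag{12}$$
The best split is $\theta=1/2$. Solving for $\rho/C$ gives (1).

By (6) and dominated convergence, $C_K$ is continuous and $C_K(0+)=0$. By (12), $C_K(K^{-1/4})\to\infty$. So, for large $K$, any fixed $C>0$ is first attained at some $\rho\le K^{-1/4}$, where (1) applies.

**The minimum.** Write the right side of (1) as $(1+o(1))\psi(C)/\sqrt K$. With $t=(2\ln2)C/D$,
$$\psi(C)^2=\frac{(2\ln2)^2D}{\Theta_1^2}\cdot\frac{e^t-1}{t^2}.$$
The last factor equals $1/t+1/2+t/6+\cdots$. It is strictly convex and tends to infinity at both ends of $(0,\infty)$. Its minimiser solves $t=2(1-e^{-t})$, so $t=1.5936\ldots$. This gives $C^*=(1.149\ldots)D$ and $\psi(C^*)^2=(2.967\ldots)D/\Theta_1^2$.

The lemma gives $C_K(\rho)\le c\log(1+cK\rho^2)$ for all $\rho$. Hence $\rho/C_K(\rho)$ tends to infinity at both ends and has a minimiser $\rho_K$. Comparison with the operating point $C^*$ shows that the minimum is at most $(1+o(1))\psi(C^*)/\sqrt K$. Therefore
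$$\sqrt K\rho_K\le c\log(1+cK\rho_K^2),$$
so $\sqrt K\rho_K$ is bounded and (1) applies at $\rho_K$. This forces $C_K(\rho_K)\to C^*$ and proves (2). ∎

## 6. Proof of (b)

In the first two steps $K$ is fixed, and $c$ may depend on it. A bar denotes the average over relays, and $\gamma=\alpha^2/\beta^2$.

**The limit for fixed channels.** Write
$$y_k=w\Big(Hx+\frac n{\sqrt p}\Big),\qquad w=\sum_j\frac{(g_iv_j)\,u_j}{\sqrt{|u_jH|^2+1/p}} .$$
Almost surely $H$ and $G$ have rank $D$. In both schemes $w$ is then a smooth function of $1/\rho$ near 0, with value $(\alpha/\beta)u_i^{\rm ZF}$ at 0. Thus, in the norm $\|\cdot\|$,
$$y_k=\alpha x_i+\sqrt{\gamma/p}\;u_i^{\rm ZF}n+O(1/\rho).$$
So $T\to K\bar\alpha$ and $Z\sim K\bar\gamma/p+D^2/q$ as $\rho\to\infty$. That is,
$$\frac\rho{1+\mathrm{SIR}}\to W_i:=\frac D{2K\bar\alpha^2}\Big(\frac{\bar\gamma}\theta+\frac D{1-\theta}\Big).\tag{13}$$

**Taking expectations.** Let $\kappa\ge1$ be the largest of $|H|,|H^+|,|G|,|G^+|$ over all relays. By (8) and the remarks after it, $\mathbb E\kappa<\infty$. Let $\rho\ge1$.

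Regularisation by $\varepsilon$ replaces a singular value $1/d$ of the pseudoinverse by $d/(d^2+\varepsilon)$. This is a decrease of at most $\varepsilon/d^3$. Hence $|U|\le\kappa$, and both $|U-H^+|$ and $|V-G^+|$ are at most $c\kappa^3/\rho$. In particular, entry $j$ of
$$Ur/\sqrt p=x+(U-H^+)Hx+Un/\sqrt p$$
is within $c\kappa^4/\sqrt\rho$ of $x_j$.

In any normed space, the triangle inequality shows that $a/\|a\|$ and $b/\|b\|$ are at most $2\|a-b\|/\|b\|$ apart. The columns of $G^+$ have length at least $1/\kappa$. Therefore
$$\|\hat s_j-x_j\|+|v_j-v_j^{\rm ZF}|\le\frac{c\kappa^4}{\sqrt\rho},\qquad\text{and so}\qquad\|y-K\bar\alpha x_i\|\le\frac{c\kappa^5}{\sqrt\rho}.$$
Take $\lambda=1/(K\bar\alpha)\le\kappa$ in (7). Together with (6), this gives
$$\frac1{c\kappa^2}\le\frac\rho{1+\mathrm{SIR}}\le c\kappa^{12}.$$
Dominated convergence therefore applies to the logarithm of (13), and
$$\rho\,2^{-2C/D}\to I_K:=\exp\Big(\frac1D\sum_i\mathbb E\ln W_i\Big)\in(0,\infty).$$
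This is (3).

**Many relays.** Apply the strong law and Fubini's theorem to (8). For almost all path gains, $\bar\alpha\to\Theta_3$ and $\bar\gamma\to\Theta_2$ almost surely, and $\mathbb E\bar\gamma\to\Theta_2$.

We have $\mathbb E\bar\alpha\le c$, and $\mathbb E\bar\alpha^{-1}\le c$ by (9). So $\ln\bar\alpha$ is uniformly integrable. If $\Theta_2<\infty$, then $\mathbb E\bar\gamma$ is bounded, and the nonnegative variable $\ln(\bar\gamma/\theta+D/(1-\theta))$ is also uniformly integrable. If $\Theta_2=\infty$, its expectation tends to infinity by Fatou's lemma.

In both cases, passing to the limit in $\mathbb E\ln(KW_i)$ gives (4). By Cauchy–Schwarz,
$$\frac{\Theta_2}\theta+\frac D{1-\theta}\ge\big(\sqrt{\Theta_2}+\sqrt D\big)^2,$$
with equality at the stated split. This gives (5). ∎

## 7. Proof of (c)

Take $\rho$ large enough that $p\ge1$. Let $H^0$ be the matrix with columns $h_j^0$. For MF and every $j$,
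$$\phi_{jj}\ge\frac{|h_j|}{1+|H|}\ge\frac{\sqrt{E_j}\,\xi}{c},\qquad \xi=\frac{|h_j^0|}{1+|H^0|}.\tag{14}$$
By Cauchy–Schwarz, $\mathbb E\xi^{-1/2}<\infty$.

**Lower bound.** By (14) and the strong law,
$$\sqrt p\,\mu=\frac1K\sum_k\mathbb E|g_i|\;\mathbb E\phi_{ii}\ge\frac1c .$$
Hence $s\mu^2\ge K\rho/c$, and the lemma gives $\mathbb E\log(1+\mathrm{SIR})\ge\log K-c$.

**Upper bound.** Fix $j\ne i$, so that $\mathrm{SIR}\le|T|^2/|T_j|^2$. Split (10) as
$$T_j=A+B,\qquad B=\sum_k(g_iv_j)\,\phi_{jj}.$$
Condition on $H$ and $g_j$ at all relays. Then $B$ is a centred complex Gaussian with variance $\sum_kF_i\phi_{jj}^2$. By (14) and (9),
$$\mathbb E|B|^{-1/2}=c\,\mathbb E\Big(\sum_kF_i\phi_{jj}^2\Big)^{-1/4}\le cK^{-1/4}.$$

Now multiply $g_j$ at every relay by one common, independent, uniformly random phase. This preserves the law of the fading, leaves $A$ unchanged, and rotates $B$. Given the original channels, the angle $\omega$ between $A$ and the rotated $B$ is uniform (take $\arg0=0$). Their sum has modulus at least $|B||\sin\omega|$. Since $|\sin\omega|^{-1/2}$ is integrable,
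$$\mathbb E|T_j|^{-1/2}\le cK^{-1/4}.\tag{15}$$

By (6), $\mathbb E|T|^{1/2}\le cK^{1/2}$. Cauchy–Schwarz now gives
$$\mathbb E\,\mathrm{SIR}^{1/8}\le\big(\mathbb E|T|^{1/2}\;\mathbb E|T_j|^{-1/2}\big)^{1/2}\le cK^{1/8}.\tag{16}$$
By Jensen's inequality,
$$\mathbb E\log(1+\mathrm{SIR})\le8\log\big(1+\mathbb E\,\mathrm{SIR}^{1/8}\big)\le\log K+c .$$

**Convergence.** Fix $K$ and let $\rho\to\infty$. Every $T_m$ converges, and the noise in $y$ vanishes. The limit of $T_j$ is almost surely nonzero, by (15) and Fatou's lemma. So the SIR converges almost surely.

By (16), $\log(1+\mathrm{SIR})$ is uniformly integrable, so $C_K(\rho)$ has a finite limit. Summing the two bounds over the streams shows that this limit is $\frac D2\log_2K+O(1)$. ∎
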